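\documentclass[11pt,letterpaper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmax}{p_{\max}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{An Efficient Additive Approximation Scheme for Vector Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
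We give a deterministic additive approximation scheme for load balancing with vector jobs.
The jobs are vectors in $\Q^d$ with entries of absolute value at most $\pmax$.
There may be any number of machines, and each must receive a load in one of $\tau$ prescribed polyhedra.
In time
\[
    2^{(\tau+1)^{(d/\eps)^{O(d)}}}\cdot|I|^{O(1)},
\]
our algorithm either proves that this is impossible or finds a schedule in which every load is within $\eps\pmax$ of its target.
For an unbounded number of machines, such schemes were known only for $d=1$.

We obtain additive EPTASs for vector scheduling, vector covering and multicolour discrepancy in fixed dimension, and for makespan minimization and max-min allocation on unrelated machines of few types.
The dependence on $\tau$ is necessary: with arbitrarily many distinct targets, error $\pmax/8$ is NP-hard to achieve already in dimension three.
\end{abstract}

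{\small\noindent\textbf{Keywords.} Vector scheduling, additive approximation, discrepancy, integer cones.}

\section{Introduction}\label{sec:intro}

A computing job uses several resources at once, and an indivisible good has a different value for each agent.
In both settings an item is a vector, and we want to divide a list of vectors into parts with acceptable sums.
The \emph{Vector Load Balancing} problem states this task in general form.
We are given $n$ jobs $p_1,\dots,p_n\in\Q^d$ and $m$ explicitly listed machines.
Machine $i$ has a type $t(i)\in[\tau]\coloneqq\{1,\dots,\tau\}$.
Type $t$ has $m_t\ge1$ machines and a \emph{target} $T_t\subseteq\R^d$, a rational polyhedron given by inequalities.
A \emph{schedule} is a partition of $[n]$ into possibly empty sets $A_1,\dots,A_m$.
It is \emph{feasible} if
\begin{equation}\label{eq:vlb}\tag{VLB}
    L_i\coloneqq\sum_{j\in A_i}p_j\ \in\ T_{t(i)}\qquad\forall i\in[m].
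\end{equation}
Deciding feasibility is strongly NP-hard even for $d=\tau=1$, so we allow an error.
Let $\pmax\coloneqq\max_j\|p_j\|_\infty$.
A schedule is \emph{$\eps$-feasible} if every load $L_i$ has $\ell_\infty$-distance at most $\eps\pmax$ from $T_{t(i)}$.

Classical approximation schemes measure the error relative to the whole load.
For minimizing the largest load coordinate in fixed dimension, Chekuri and Khanna~\cite{CK04} gave a polynomial-time approximation scheme (PTAS), and Bansal, Oosterwijk, Vredeveld, and van der Zwaan~\cite{BOVZ16} gave an efficient one (EPTAS).
Similar schemes exist for unrelated machines of few types~\cite{BW12,JM19}.
When the loads are large, however, a relative error of $\eps$ amounts to many jobs.
Rounding a linear program then does better.
It gives error $\pmax$ on unrelated machines~\cite{LST90,BD05}, and error $O(d)\cdot\pmax$ when vectors are to be divided evenly~\cite{DS03,BD06}.
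It cannot give less than a constant fraction of a job, because the linear program does not see that jobs are indivisible.

Buchem, Rohwedder, Vredeveld, and Wiese~\cite{BRVW21} introduced \emph{additive} approximation schemes, which reach error $\eps\pmax$ for every $\eps>0$.
They solved the case $d=1$ of~\eqref{eq:vlb} to this accuracy in time $m^{\tau+1}n^{O(1/\eps)}$.
Recently, Jansen, Ohnesorge, and Schumacher~\cite{JOS26} improved the time to $2^{\tau\log(\tau+1)2^{O(1/\eps)}}|I|^{O(1)}$, where $|I|$ is the binary input length.
Both algorithms end with the same rounding procedure, which compares jobs by size and is specific to one dimension.
Brinkop, Chen, Chen, Jansen, and Zhang~\cite{BCCJZ25} obtained additive guarantees for integer programs with few linking constraints; for~\eqref{eq:vlb}, this makes the number of machines a parameter.
To our knowledge, it has remained open whether an additive scheme for arbitrarily many machines exists in any dimension $d\ge2$, or for two types of unrelated machines.

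We show that one exists in every fixed dimension, and that the exponent of $|I|$ is an absolute constant.

\begin{theorem}\label{thm:main}
    Let $\eps\in(0,1/2]$ be rational.
    There is a deterministic algorithm for Vector Load Balancing with running time
    \[
        2^{(\tau+1)^{(d/\eps)^{O(d)}}}\cdot|I|^{O(1)}
    \]
    that returns an $\eps$-feasible schedule or correctly reports that no feasible schedule exists.
\end{theorem}

The job vectors may have entries of both signs, and the targets may be unbounded.
Table~\ref{tab:applications} lists consequences for optimization problems; they are derived in Appendix~\ref{sec:applications}.

In the running time of~\cite{BRVW21}, the number of distinct targets appears in the exponent.
One might hope for a scheme that needs no bound on this number.
Our second result rules this out for vectors.

\begin{theorem}\label{thm:hard}
    It is NP-hard to distinguish instances with a feasible schedule from instances with no $\frac18$-feasible schedule.
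    This holds even if $d=3$, all job vectors are nonnegative, and every target is a single point.
\end{theorem}

\begin{remark}[The other parameters]
    Unless $\mathrm P=\mathrm{NP}$, the parameters $d$ and $1/\eps$ are needed as well.
    For unbounded $d$, Set Splitting~\cite{GJ79} is an instance with two machines, $0/1$ vectors and an integral box as target, where any error below one is no error at all.
    A running time polynomial in $1/\eps$ would solve 3-Partition.
    We do not claim that the growth of our bound is optimal, and Theorem~\ref{thm:hard} does not address unbounded $\tau$ in dimensions one and two.
\end{remark}

\begin{table}[htbp]
    \caption{Applications. The number of machines or colours is unbounded throughout. In every row, our algorithm has additive error $\eps\pmax$ and runs in time $f\cdot|I|^{O(1)}$, where $f$ depends only on the listed parameters.}
    \label{tab:applications}
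    \centering\small
    \renewcommand{\arraystretch}{1.2}
    \begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.28\linewidth}>{\raggedright\arraybackslash}Xl@{}}
        \toprule
        Application & Known Algorithms & Our Parameters\\
        \midrule
        Vector Scheduling & Factor $1+\eps$~\cite{CK04,BOVZ16}; error $\eps\pmax$ for $d=1$~\cite{BRVW21,JOS26} & $d,\ 1/\eps$\\
        Vector Covering, Load Spread & Error $\eps\pmax$ for $d=1$~\cite{BRVW21,JOS26} & $d,\ 1/\eps$\\
        Multicolour Discrepancy & Error $O(d)\cdot\pmax$~\cite{DS03,BD06} & $d,\ 1/\eps$\\
        Unrelated Makespan & Error $\pmax$~\cite{LST90}; factor $1+\eps$ for few types~\cite{BW12,JM19} & $\tau,\ 1/\eps$\\
        Max-Min Allocation & Error $\pmax$~\cite{BD05}; factor $1-\eps$ for few types~\cite{JM19} & $\tau,\ 1/\eps$\\
        \bottomrule
    \end{tabularx}
\end{table}

\subsection{Algorithmic Ideas}

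Scale so that $\pmax=1$, and sort the jobs into the cells of a grid of width $\delta$.
The slot relaxation of~\cite{BRVW21} lets jobs be split but requires each machine to receive an integral number of jobs from each cell.
Rounding inside one cell changes a load by about $\delta$.
There are about $\delta^{-d}$ cells, so the resulting bound on the total error only gets worse as the grid is refined.
We use a stronger relaxation, designed around two situations in which these errors do not add up.

The first is a bounded number of machines.
A vertex solution then splits only boundedly many jobs, however many cells there are, so a sufficiently fine grid makes the error small.
The second is a large group of machines that have the same target and the same number of jobs from each cell.
We can round the group as a whole and then divide its jobs evenly.
The error of the first step is shared among all members of the group, and the error of the second is $O(d\delta)$.

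Residues reduce every instance to these two situations.
If $g$ machines have count vectors that are congruent modulo $g$, their average count vector is integral, as in the bin packing algorithm of Koana and Kumabe~\cite{KK26}.
Hence all but boundedly many machines of a feasible schedule can be tied into \emph{bundles} of $g$ machines with integral average.
Our relaxation asks for bundles on a coarse grid, and for the leftover machines on a much finer one.

The order in which the constants are chosen matters.
We solve the relaxation with the integer cone algorithm of~\cite{JOS26}, which returns a number of distinct bundles that depends on the coarse grid but not on $g$.
We can therefore choose $g$ after this number, and the fine grid after $g$.

\subsection{An Application: Unrelated Machines of Few Types}\label{sec:unrelated-intro}

Theorem~\ref{thm:main} also has consequences for scalar jobs.
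Suppose that job $j$ takes time $p_{jt}\ge0$ on a machine of type $t\in[\tau]$.
Represent it by the vector $p_j=(p_{j1},\dots,p_{j\tau})$, so that $d=\tau$.
A machine of type $t$ sees only coordinate $t$ of its load.
Thus a schedule has makespan at most $\lambda$ exactly when it is feasible for the targets
\[
    T_t=\{y\in\R^\tau:y_t\le\lambda\}.
\]
Binary search on $\lambda$ gives makespan at most $\OPT+\eps\pmax$ in time $f(\tau,1/\eps)\cdot|I|^{O(1)}$.
Reversing the inequality gives an allocation of indivisible goods to agents with $\tau$ distinct additive valuations in which everyone receives value at least $\OPT-\eps\pmax$.
Details are in Appendix~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

All norms without a subscript are maximum norms.
If $\pmax=0$ the problem is trivial.
Otherwise we divide all jobs and targets by $\pmax$, and so assume in Section~\ref{sec:algorithm} that $p_j\in[-1,1]^d$.

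For a set $J$ of jobs, a vector $u\in\R^J$ and a subset $S\subseteq J$, write
\[
    u(S)\coloneqq\sum_{j\in S}u_j,\qquad p(u)\coloneqq\sum_{j\in J}u_jp_j,\qquad p(S)\coloneqq\sum_{j\in S}p_j.
\]
A \emph{fractional assignment} of $J$ to a finite set $B$ of \emph{blocks} consists of vectors $u_b\in[0,1]^J$, $b\in B$, whose sum is the all-ones vector.
A partition of $J$ into classes, some of which may be empty, has \emph{width} at most $\eta$ if $\|p_j-p_{j'}\|\le\eta$ whenever $j$ and $j'$ lie in the same class.
For a convex set $T$ and an integer $g\ge1$, the set $gT=\{gy:y\in T\}$ contains every sum of $g$ points of $T$.

We use the following theorem, stated here for zero costs.

\begin{theorem}[{Jansen, Ohnesorge, and Schumacher~\cite[Theorem~1]{JOS26}}]\label{thm:cone}
    Let $P_1,\dots,P_\theta\subseteq\R^{r+k}$ be rational polytopes and let $\mathcal A\subseteq\R^{\theta(r+k+1)}$ be a rational polyhedron, all given by inequalities of total encoding length $\ell$.
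    Consider the task of choosing, for each $h\in[\theta]$, a finite multiset of points of $P_h\cap(\Z^r\times\R^k)$, with sum $y_h$ and cardinality $N_h$, such that $(y_h,N_h)_{h\in[\theta]}\in\mathcal A$.
    In deterministic time
    \[
        2^{\theta\log(\theta+1)\,2^{O(r)}}\cdot\ell^{O(1)}
    \]
    one can decide whether this is possible.
    If it is, one obtains a solution in which each multiset consists of at most $2^{2r+1}$ distinct rational points.
\end{theorem}

\section{The Algorithm}\label{sec:algorithm}

We first develop the two rounding tools.
Section~\ref{sec:rounding} rounds a fractional assignment to few blocks, and Section~\ref{sec:splitting} divides one block among many machines.
Section~\ref{sec:bundling} then defines the relaxation and shows that every feasible schedule satisfies it.
We solve the relaxation in Section~\ref{sec:solving} and prove Theorem~\ref{thm:main} in Section~\ref{sec:assembling}.

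\subsection{Rounding an Assignment to Few Blocks}\label{sec:rounding}

The next lemma makes some of the blocks integral and preserves coarse counts for all of them.
Its proof counts the fractional variables of a vertex, a method used for related purposes in~\cite{LST90,BCCJZ25}.
What we need is that the error bound does not depend on the number of classes of $\cF$.

\begin{lemma}[Rounding]\label{lem:round}
    Let $(u_b)_{b\in B}$ be a rational fractional assignment of a job set $J$.
    Let $\cF$ be a partition of $J$ of width at most $\eta$ that refines a partition $\cC$.
    Let $E\subseteq B$ be such that $u_b(F)\in\Z$ for all $b\in E$ and $F\in\cF$, and put
    \[
        s\coloneqq|B|\,d+|B\setminus E|\,|\cC|.
    \]
    In polynomial time one can compute a fractional assignment $(u'_b)_{b\in B}$ of $J$ such that
    \begin{enumerate}
        \item $u'_b\in\{0,1\}^J$ for all $b\in E$,
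        \item $u'_b(C)=u_b(C)$ for all $b\in B$ and $C\in\cC$, and
        \item $\|p(u'_b)-p(u_b)\|\le(|E|+1)\,s\,\eta$ for all $b\in B$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Consider the polytope of all $z\in\R_{\ge0}^{B\times J}$ with
    \begin{subequations}
        \begin{align}
            \textstyle\sum_{b\in B}z_{bj}&=1 &&(j\in J),\label{eq:job}\\
            z_b(F)&=u_b(F) &&(b\in E,\ F\in\cF),\label{eq:fine}\\
            z_b(C)&=u_b(C) &&(b\in B\setminus E,\ C\in\cC),\label{eq:coarse}\\
            p(z_b)&=p(u_b) &&(b\in B).\label{eq:load}
        \end{align}
    \end{subequations}
    It contains $u$, so we can compute a vertex $z$.
    Call a variable \emph{fractional} if its value lies in $(0,1)$, and call a job \emph{split} if it has a fractional variable.
    We claim that at most $(|E|+1)s$ jobs are split.

    Fix a class $F\in\cF$ that contains $n_F\ge1$ split jobs.
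    Let $W_F$ be the space of vectors that are supported on the fractional variables of the jobs in $F$ and satisfy the homogeneous versions of~\eqref{eq:job} and~\eqref{eq:fine}.
    There are at least $2n_F$ such variables, and they occur in at most $n_F+|E|$ of these equations.
    Hence $\dim W_F\ge n_F-|E|$.

    We also have $\dim W_F\ge1$.
    Indeed, every variable occurs, with coefficient one, in one equation~\eqref{eq:job} and at most one equation~\eqref{eq:fine}.
    The matrix of these equations is therefore totally unimodular~\cite[Chapter~19]{Sch86}.
    Substituting the values of the integral variables leaves a system with integral right-hand side in the fractional variables of $F$.
    If $W_F$ were zero, this system would have a unique solution, and total unimodularity would make that solution integral, a contradiction.
    Combining the two bounds gives
    \[
        n_F\le\dim W_F+|E|\le(|E|+1)\dim W_F.
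    \]
    The spaces $W_F$ have disjoint supports.
    Since $z$ is a vertex, no nonzero vector in their direct sum satisfies the homogeneous versions of the $s$ equations~\eqref{eq:coarse} and~\eqref{eq:load}.
    Thus $\sum_F\dim W_F\le s$, and the claim follows.

    We obtain $u'$ from $z$ by redistributing the split jobs within their classes.
    Let $F'$ be the set of split jobs in $F$.
    For $b\in E$, the number $z_b(F')$ is an integer by~\eqref{eq:fine}.
    Give each such block $z_b(F')$ whole jobs of $F'$, using each job at most once.
    This is possible because $\sum_{b\in B}z_b(F')=|F'|$.
    Exactly $\rho\coloneqq\sum_{b\notin E}z_b(F')$ jobs of $F'$ remain.
    If $\rho>0$, give each block $b\notin E$ the fraction $z_b(F')/\rho$ of each of them.

    Property~1 holds by construction.
    We have $u'_b(F')=z_b(F')$ for every block and class, so~\eqref{eq:fine} and~\eqref{eq:coarse} give property~2.
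    The same identity shows that, for any $j_0\in F'$,
    \[
        \Bigl\|\sum_{j\in F'}(u'_{bj}-z_{bj})p_j\Bigr\|
        =\Bigl\|\sum_{j\in F'}(u'_{bj}-z_{bj})(p_j-p_{j_0})\Bigr\|\le|F'|\,\eta.
    \]
    Summing over the classes and using~\eqref{eq:load} and the claim proves property~3.
\end{proof}

\subsection{Splitting a Block Among Its Machines}\label{sec:splitting}

A block with suitably divisible counts can be shared almost equally among any number of machines.
Up to the constant, this is known from the work of B\'ar\'any and Doerr~\cite{BD06}.
We include a short algorithmic proof by the recursive bisection of Doerr and Srivastav~\cite{DS03}.

\begin{lemma}[Even Splitting]\label{lem:split}
    Let $\cC$ be a partition of a job set $J$ of width at most $\delta$, and let $G\ge1$ divide the size of every class.
    In time polynomial in $G$ and the input length, one can partition $J$ into sets $A_1,\dots,A_G$ with
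    \[
        \|p(A_i)-p(J)/G\|\le18d\delta\qquad\forall i\in[G].
    \]
\end{lemma}

\begin{proof}
    For $G=1$ there is nothing to do.
    Otherwise put $G_1=\lfloor G/2\rfloor$ and $G_2=\lceil G/2\rceil$, and assign the fraction $G_b/G$ of every job to block $b\in\{1,2\}$.
    All class counts of this assignment are integers.
    Lemma~\ref{lem:round} with $E=B=\{1,2\}$ and $\cF=\cC$ has $s=2d$.
    It yields a partition $J=J_1\cup J_2$ with
    \[
        |J_b\cap C|=G_b\cdot\frac{|C|}{G}\quad(C\in\cC),
        \qquad
        \Bigl\|\frac{p(J_b)}{G_b}-\frac{p(J)}{G}\Bigr\|\le\frac{6d\delta}{G_b}.
    \]
    The class sizes in $J_b$ are divisible by $G_b$, so we can recurse on both parts.

    Follow the recursion upwards from a leaf, and let $1=h_0<h_1<\dots<h_\ell=G$ be the numbers of machines along the way.
    Then $h_1\ge2$ and $h_{k+1}\ge2h_k-1$, so $h_k>2^{k-1}$ for $k\ge1$.
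    By the triangle inequality, the load of the leaf differs from $p(J)/G$ by at most $6d\delta\sum_{k<\ell}1/h_k\le18d\delta$.
\end{proof}

\subsection{Bundling Machines by Residue Classes}\label{sec:bundling}

We now fix the constants, each in terms of the preceding ones:
\begin{equation}\label{eq:constants}
    \begin{aligned}
        \delta&\coloneqq1/\lceil20d/\eps\rceil, &
        K&\coloneqq(2/\delta)^d, &
        H&\coloneqq\tau\,2^{2K+1},\\
        g&\coloneqq(H+1)Hd, &
        M&\coloneqq\tau\,g^{K+1}, &
        \eta&\coloneqq\frac{\delta}{(M+1)\bigl((M+H)d+HK\bigr)}.
    \end{aligned}
\end{equation}
Here $H$ will bound the number of distinct bundles, and $M$ the number of machines outside bundles.
Partition $[-1,1]^d$ into $K$ grid cells of side length $\delta$.
They induce the \emph{coarse} partition $\cC$ of the jobs, with $K$ classes and width at most $\delta$.
Since $\delta/\eta$ is an integer, we can subdivide these cells into cells of side length $\eta$.
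They induce the \emph{fine} partition $\cF$, which refines $\cC$ and has $(2/\eta)^d$ classes and width at most $\eta$.

A \emph{bundle} of type $t$ is a pair $(x,u)\in\Z^{\cC}\times[0,1]^n$ with
\begin{equation}\label{eq:bundle}
    u(C)=g\,x_C\quad(C\in\cC),\qquad p(u)\in gT_t.
\end{equation}
It describes the joint fractional assignment of $g$ machines.
A \emph{single} of type $t$ is a vector $u\in[0,1]^n$ with
\begin{equation}\label{eq:single}
    u(F)\in\Z\quad(F\in\cF),\qquad p(u)\in T_t.
\end{equation}
Let $e_t\ge0$ be the largest integer with $e_t\le\min\{m_t,g^{K+1}\}$ and $e_t\equiv m_t\pmod g$.
Then $\sum_te_t\le M$.
A \emph{relaxed solution} consists of $e_t$ singles and $(m_t-e_t)/g$ bundles of each type $t$, repetitions allowed, whose vectors $u$ add up to the all-ones vector.

\begin{lemma}[Completeness]\label{lem:complete}
    If a feasible schedule exists, then a relaxed solution exists.
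\end{lemma}

\begin{proof}
    Let $A_1,\dots,A_m$ be a feasible schedule, and fix a type $t$.
    Sort the machines of this type by the residue of the vector $(|A_i\cap C|)_{C\in\cC}$ modulo $g$.
    There are at most $g^K$ residues.
    Within each residue, form as many disjoint groups of $g$ machines as possible.
    The number of machines left over is at most $\min\{m_t,(g-1)g^K\}$ and is congruent to $m_t$ modulo $g$.
    It is therefore at most $e_t$, and we can dissolve some of the groups to make it exactly $e_t$.

    Let $u$ be the indicator vector of the jobs of one remaining group.
    Each count $u(C)$ is a sum of $g$ integers that are congruent modulo $g$, so it is divisible by $g$.
    The load $p(u)$ is a sum of $g$ points of $T_t$, so it lies in $gT_t$.
    Thus each group gives a bundle.
    The indicator vector of the jobs of a leftover machine is a single.
    Over all types, these vectors cover every job exactly once.
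\end{proof}

\subsection{Solving the Relaxation}\label{sec:solving}

The fine grid is too large to be used for the integer coordinates of Theorem~\ref{thm:cone} within our time bound.
We express its integrality conditions through the cardinalities $N_h$ instead.

\begin{lemma}[Sparse Relaxed Solutions]\label{lem:solve}
    In time $2^{(\tau+1)^{O(dK^2)}}\cdot|I|^{O(1)}$, one can decide whether a relaxed solution exists.
    If it does, one can compute a rational one with at most $2^{2K+1}$ distinct bundles of each type.
\end{lemma}

\begin{proof}
    Apply Theorem~\ref{thm:cone} with $r=K$ and $k=n$, and with three kinds of polytopes.
    \begin{enumerate}
        \item For each type $t$, take the polytope of all $(x,u)\in\R^{\cC}\times[0,1]^n$ satisfying~\eqref{eq:bundle}.
              Its points with integral $x$ are the bundles of type $t$.
              Prescribe the cardinality $(m_t-e_t)/g$.
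        \item For each type $t$ and each $i\in[e_t]$, take $\{0\}\times\{u\in[0,1]^n:p(u)\in T_t\}$ and prescribe cardinality one.
              The sum of this multiset is its only point, which we write as $(0,u^{t,i})$.
        \item For each such pair $(t,i)$ and each $F\in\cF$, take the polytope $\{(0,0)\}$.
              Require its cardinality to equal $u^{t,i}(F)$.
    \end{enumerate}
    Finally, require the last $n$ coordinates of the sum of all chosen points to equal one.
    All requirements are linear in the sums and cardinalities, so they define a polyhedron $\mathcal A$.
    The cardinality of a multiset of the third kind can be any nonnegative integer, so its condition says precisely that $u^{t,i}(F)\in\Z$.
    Hence the solutions of this instance are exactly the relaxed solutions.
    The bound on the number of distinct bundles is the support bound of Theorem~\ref{thm:cone}.

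    For the running time, note that $d\le K$ and $1/\delta\le K$.
    From~\eqref{eq:constants} we get
    \[
        \log g=O(K+\log\tau),\qquad
        \log M+\log(1/\eta)=O\bigl(K(K+\log\tau)\bigr).
    \]
    The number of polytopes is therefore
    \[
        \theta\le\tau+M+M(2/\eta)^d=(\tau+1)^{O(dK^2)}.
    \]
    The encoding length of the instance is polynomial in $\theta$, $K$, $\log g$ and $|I|$.
    Since $\theta\log(\theta+1)\,2^{O(K)}=(\tau+1)^{O(dK^2)}$, Theorem~\ref{thm:cone} gives the stated bound.
\end{proof}

\subsection{Assembling the Schedule}\label{sec:assembling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Run the algorithm of Lemma~\ref{lem:solve}.
    If there is no relaxed solution, then by Lemma~\ref{lem:complete} there is no feasible schedule, and we report this.

    Otherwise, turn the relaxed solution into a fractional assignment as follows.
    Every single becomes a \emph{small} block, which stands for one machine.
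    A bundle $(x,u)$ of type $t$ that occurs $\lambda\ge1$ times becomes one \emph{large} block $b$ with vector $u_b=\lambda u$.
    It stands for $G_b\coloneqq\lambda g$ machines of type $t$ and satisfies
    \begin{equation}\label{eq:large}
        G_b\ge g,\qquad u_b(C)\in G_b\Z\quad(C\in\cC),\qquad p(u_b)/G_b\in T_t.
    \end{equation}
    There are at most $M$ small and at most $H$ large blocks.
    Together they stand for exactly $m_t$ machines of each type $t$.
    We round in three steps.

    \emph{Step 1: the small blocks.}
    Apply Lemma~\ref{lem:round} to all blocks, with the partitions $\cF$ and $\cC$, and with $E$ the set of small blocks.
    Its hypothesis holds by~\eqref{eq:single}, and $s\le(M+H)d+HK$.
    By the choice of $\eta$, every load changes by at most $\delta$.
    The small blocks are now sets of whole jobs, and we give them to their machines.
    Each of these loads is within $\delta\le\eps$ of its target.
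    The large blocks form a fractional assignment of the remaining jobs, with unchanged coarse counts.
    In particular, if there are no large blocks, then no jobs remain and we are done.

    \emph{Step 2: the large blocks.}
    Apply Lemma~\ref{lem:round} to the remaining jobs and the large blocks.
    Use the restriction of $\cC$ for both partitions, and let $E$ consist of all large blocks.
    The hypothesis holds by~\eqref{eq:large}, and $s\le Hd$.
    Each load changes by at most $(H+1)Hd\delta=g\delta$.
    Every large block $b$ is now a set $J_b$ of whole jobs, and $|J_b\cap C|=u_b(C)$ is divisible by $G_b$ for all $C\in\cC$.
    Steps~1 and~2 together give
    \[
        \Bigl\|\frac{p(J_b)}{G_b}-\frac{p(u_b)}{G_b}\Bigr\|\le\frac{\delta+g\delta}{G_b}\le2\delta.
    \]

    \emph{Step 3: the machines of a large block.}
    Divide $J_b$ among its $G_b$ machines using Lemma~\ref{lem:split}.
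    Each of them receives a load within $2\delta+18d\delta\le20d\delta\le\eps$ of the point $p(u_b)/G_b$.
    By~\eqref{eq:large}, this point lies in its target.
    The schedule is therefore $\eps$-feasible.

    The three steps take time polynomial in the size of the instance, the two partitions and the relaxed solution.
    Finally, $d/\eps\ge2$ and $K\le(42d/\eps)^d$, so $dK^2=(d/\eps)^{O(d)}$.
    Lemma~\ref{lem:solve} now gives the claimed running time.
\end{proof}

\section{Hardness for Arbitrarily Many Targets}\label{sec:hardness}

Identify the cells of the square grid with the points of $\Z^2$.
An \emph{L-tromino} is a set of three of the four points of a square $\{a,a+1\}\times\{b,b+1\}$.
Moore and Robson~\cite{MR01} proved that it is NP-complete to decide whether a given finite set $R\subseteq\Z^2$ can be partitioned into L-trominoes.

Our reduction has one machine for each tromino in $R$.
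The first coordinate forces a machine to choose between almost only red jobs and almost only blue jobs.
The other two coordinates record positions in the plane.
A convexity argument, applied to all machines at once, forces each machine to take almost all of its jobs from the square around its tromino.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
    After translating $R$ and shrinking each run of empty rows or columns to a single one, we may assume $R\subseteq[N]^2$ with $N\le2|R|$.
    Let $\cL$ be the set of L-trominoes contained in $R$, let $m=|\cL|$, and let $\deg(v)$ count those that contain $v$.
    We may assume that $3$ divides $|R|$ and that $\deg(v)\ge1$ for all $v\in R$, since otherwise there is no tiling.
    In particular $m\ge|R|/3$.
    Put
    \[
        Z\coloneqq2mN^2,\qquad W\coloneqq N(Z+1),\qquad Q\coloneqq30W.
    \]

    \emph{Construction.}
    Every job $j$ has a colour and a position $\pi_j\in\{0,\dots,N\}^2$.
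    Its vector is
    \[
        p_j=\Bigl(1+\frac1{3Q},\ \frac{\pi_j}{N}\Bigr)\ \text{ if it is red},
        \qquad
        p_j=\Bigl(1,\ \frac{\pi_j}{N}\Bigr)\ \text{ if it is blue}.
    \]
    At each $v\in R$ we place $Q$ red jobs and $(\deg(v)-1)Q$ blue jobs.
    At the origin we place $m-|R|/3$ further blue jobs.
    For each $\Lambda\in\cL$ there is a machine whose target is the single point
    \[
        \Bigl(3Q+1,\ \frac QN\sum_{v\in\Lambda}v\Bigr).
    \]
    The instance has polynomial size, and $\pmax=1+1/(3Q)\le8/7$.

    \emph{From a tiling to a schedule.}
    A machine whose tromino is in the tiling takes the $Q$ red jobs at each of its three points.
    Every other machine takes $Q$ blue jobs at each of its three points and one job at the origin.
    This uses every job once and meets every target exactly.

    \emph{From a schedule to a tiling.}
    Let $(A_\Lambda)_{\Lambda\in\cL}$ be a $\frac18$-feasible schedule.
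    Every load is then within $1/7$ of its target.
    Suppose that a machine holds $k$ jobs, of which $r$ are red.
    Its first coordinate gives
    \[
        \Bigl|k+\frac r{3Q}-(3Q+1)\Bigr|\le\frac17,\qquad0\le r\le k.
    \]
    Hence $k\le3Q+1$.
    Also $k\ge3Q$, since otherwise $k+r/(3Q)<3Q$.
    Call the machine \emph{selected} if $k=3Q$.
    A selected machine has $r\ge\frac67\cdot3Q$, so it holds at most $3Q/7$ blue jobs.
    The total number of jobs is $(3Q+1)m-|R|/3$, so exactly $|R|/3$ machines are selected.
    It remains to show that their trominoes are pairwise disjoint.

    We first bound the number of jobs that are far from their machine.
    Let $S_\Lambda=\{a,a+1\}\times\{b,b+1\}$ be the square containing $\Lambda$, and define
    \[
        q_\Lambda(x,y)\coloneqq(x-a)(x-a-1)+(y-b)(y-b-1)=x^2+y^2+\ell_\Lambda(x,y).
    \]
    The function $q_\Lambda$ is zero on $S_\Lambda$ and at least $2$ on the rest of $\Z^2$.
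    The function $\ell_\Lambda$ is affine.
    Its two linear coefficients have absolute value at most $2N$, and its constant term lies in $[0,2N^2]$.
    By the placement of the jobs, and because $q_\Lambda$ vanishes on $\Lambda$,
    \[
        \sum_j\|\pi_j\|_2^2=Q\sum_{\Lambda\in\cL}\sum_{v\in\Lambda}\|v\|_2^2
        =-Q\sum_{\Lambda\in\cL}\sum_{v\in\Lambda}\ell_\Lambda(v).
    \]
    Consequently,
    \begin{equation}\label{eq:convexity}
        \sum_{\Lambda\in\cL}\sum_{j\in A_\Lambda}q_\Lambda(\pi_j)
        =\sum_{\Lambda\in\cL}\Bigl(\sum_{j\in A_\Lambda}\ell_\Lambda(\pi_j)-Q\sum_{v\in\Lambda}\ell_\Lambda(v)\Bigr).
    \end{equation}
    For each machine, $|A_\Lambda|$ differs from $3Q$ by at most one, and each coordinate of $\sum_{j\in A_\Lambda}\pi_j$ differs from that of $Q\sum_{v\in\Lambda}v$ by at most $N/7$.
    Each term on the right of~\eqref{eq:convexity} is thus at most $2N^2+2\cdot2N\cdot N/7\le3N^2$.
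    All terms on the left are nonnegative.
    It follows that every machine $\Lambda$ holds at most $Z$ jobs positioned outside $S_\Lambda$.

    Now let $\Lambda$ be selected.
    Translate and reflect the coordinates so that $S_\Lambda=\{0,1\}^2$ and $\Lambda=\{(0,0),(1,0),(0,1)\}$.
    All positions still have coordinates of absolute value at most $N$.
    Since $|A_\Lambda|=3Q$, the new $y$-coordinates of the jobs in $A_\Lambda$ sum to at most $Q+N/7$.
    The jobs outside $S_\Lambda$ contribute at least $-NZ$ to this sum.
    So the machine holds at most $Q+W$ jobs at $(0,1)$ and $(1,1)$ together.
    It therefore holds at least
    \[
        3Q-Z-(Q+W)\ge2Q-2W
    \]
    jobs at $(0,0)$ and $(1,0)$ together.
    At most $3Q/7$ of them are blue, and each of the two points has only $Q$ red jobs.
    Hence, at each of the two points, the machine holds at least
    \[
        Q-2W-\frac{3Q}7=\frac{4Q}7-\frac Q{15}>\frac Q2
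    \]
    red jobs.
    The same argument with the $x$-coordinate covers the point $(0,1)$.

    A selected machine thus holds more than half of the red jobs at each point of its tromino.
    The $|R|/3$ selected trominoes are therefore pairwise disjoint, and they tile $R$.
\end{proof}

\appendix

\section{Applications}\label{sec:applications}

Throughout, $\eps\in(0,1/2]$ is rational, and $\bar p\coloneqq\frac1m\sum_jp_j$ is the average load.

\subsection{Min-Max Objectives}

Most of our applications are instances of the following statement.

\begin{corollary}[Min-Max Objectives]\label{cor:minmax}
    For each type $t$, let $\varphi_t\colon\R^d\to\R$ be the maximum of explicitly given rational affine functions whose gradients have $\ell_1$-norm at most one.
    Let $\OPT$ be the minimum of $\max_i\varphi_{t(i)}(L_i)$ over all schedules.
    A schedule of value at most $\OPT+\eps\pmax$ can be computed within the time bound of Theorem~\ref{thm:main}.
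\end{corollary}

\begin{proof}
    Scale so that $\pmax=1$.
    Each $\varphi_t$ is $1$-Lipschitz for the maximum norm.
    Let $\beta$ be the value of an arbitrary schedule, and put $\alpha=\beta-2n$.
    Every load has norm at most $n$, so $\alpha\le\OPT$.
    We maintain this inequality, together with a schedule of value at most $\beta+\eps/2$.

    Put $\lambda=(\alpha+\beta)/2$, and run Theorem~\ref{thm:main} with accuracy $\eps/2$ and the targets $T_t=\{y:\varphi_t(y)\le\lambda\}$.
    If it reports infeasibility, then $\OPT>\lambda$ and we set $\alpha=\lambda$.
    Otherwise it returns a schedule of value at most $\lambda+\eps/2$, and we set $\beta=\lambda$.
    After $O(\log(n/\eps))$ rounds we have $\beta-\alpha\le\eps/2$, and the current schedule has value at most $\OPT+\eps$.
\end{proof}

\subsection{Vector Scheduling, Vector Covering and Discrepancy}

In \emph{vector scheduling} we minimize the largest coordinate of any load.
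In \emph{vector covering} we maximize the smallest one.
The \emph{multicolour discrepancy} of $p_1,\dots,p_n$ with $m$ colours is the minimum of $\max_i\|L_i-\bar p\|$ over all schedules.
If the coordinates are the valuations of $d$ agents, it measures how close the goods come to a division into $m$ parts that every agent considers equal.

\begin{corollary}[Identical Machines]\label{cor:identical}
    Each of these three problems can be solved with additive error $\eps\pmax$ in time $2^{2^{(d/\eps)^{O(d)}}}|I|^{O(1)}$.
\end{corollary}

\begin{proof}
    Apply Corollary~\ref{cor:minmax} with $\tau=1$ and, respectively, $\varphi(y)=\max_ky_k$, $\varphi(y)=\max_k(-y_k)$ and $\varphi(y)=\|y-\bar p\|$.
\end{proof}

For vector scheduling with nonnegative jobs we have $\pmax\le\OPT$.
The additive guarantee therefore implies the factor $1+\eps$ of~\cite{CK04,BOVZ16}, although with a worse dependence on the parameters.

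\subsection{Unrelated Machines of Few Types}

Suppose that job $j$ has the vector $p_{jt}\in\Q^d$ on machines of type $t$, and let $\pmax=\max_{j,t}\|p_{jt}\|$.
The case $d=1$ is the setting of Section~\ref{sec:unrelated-intro}.

\begin{corollary}[Unrelated Machines]\label{cor:unrelated}
    On unrelated machines of $\tau$ types, the largest load coordinate can be minimized, and the smallest can be maximized, with additive error $\eps\pmax$ in time $2^{2^{(d\tau/\eps)^{O(d\tau)}}}|I|^{O(1)}$.
\end{corollary}

\begin{proof}
    Concatenate $p_{j1},\dots,p_{j\tau}$ into one vector in $\Q^{d\tau}$.
    Let $\varphi_t$ be the maximum of the $d$ coordinates that belong to type $t$, or the maximum of their negatives, and apply Corollary~\ref{cor:minmax}.
\end{proof}

\subsection{Load Spread}

The \emph{spread} of a schedule on identical machines is $\max_{i,i'}\|L_i-L_{i'}\|$.
For $d=1$, minimizing it is the envy minimization problem of~\cite{BRVW21}.

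\begin{corollary}[Load Spread]\label{cor:spread}
    A schedule of spread at most $\OPT+\eps\pmax$ can be computed in time $2^{2^{(d/\eps)^{O(d)}}}|I|^{O(1)}$.
\end{corollary}

\begin{proof}
    Scale so that $\pmax=1$, and add zero jobs until $m$ divides $n$.
    Lemma~\ref{lem:split}, applied to a single class of width at most $2$, gives a schedule whose loads are within $36d$ of $\bar p$.
    Hence $\OPT\le72d$.
    Since $\bar p$ is the average load, all loads of an optimal schedule are within $72d$ of $\bar p$.

    Put $\gamma=\eps/4$.
    Enumerate the $(d/\eps)^{O(d)}$ axis-parallel boxes whose vertices lie in $\bar p+\gamma\Z^d$ and within distance $72d+1$ of $\bar p$.
    Run Theorem~\ref{thm:main} with accuracy $\gamma$ and each box as the common target, and return the best schedule found.
    One of the boxes contains all loads of an optimal schedule and has side lengths at most $\OPT+2\gamma$.
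    For this box the algorithm returns a schedule, and its spread is at most $\OPT+4\gamma=\OPT+\eps$.
\end{proof}

\end{document}
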